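\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title{Maker-Breaker percolation in three or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\geq 3$ we determine the threshold bias of the $(m,b)$ Maker-Breaker percolation game on $\Z^d$ up to an additive constant: it is $(2d-2)m-O_d(1)$. In particular, the critical bias ratio of $\Z^d$ exists and equals $2d-2$.
\end{abstract}

\section{Introduction}
Biased Maker-Breaker games go back to Chv\'atal and Erd\H{o}s \cite{CE}. Day and Falgas-Ravry \cite{DF1,DF2} introduced a version on infinite graphs, modelled on percolation. In each round of the \emph{$(m,b)$ game on $\Z^d$}, Maker claims $m$ free edges of the lattice and then Breaker claims $b$ free edges, where $m,b\geq1$. Breaker wins if at some point the deletion of his edges leaves the origin in a finite component. Maker wins if this never happens.

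A lattice has \emph{critical bias ratio} $\rho$ if, for every $\epsilon>0$ and all large $m$, Maker wins when $b\leq(\rho-\epsilon)m$ and Breaker wins when $b\geq(\rho+\epsilon)m$. This is the analogue of the critical probability, but even its existence is not clear. Day and Falgas-Ravry \cite{DF2} asked whether $\Z^2$ has such a ratio. They showed that on $\Z^2$ Maker wins if $b\leq m/2$ and Breaker wins if $b\geq2m$. The second bound reflects the fact that each edge of a connected graph adds at most $2$ to its perimeter. Dvo\v{r}\'ak, Mond and Souza \cite{DMS1} proved that this perimeter bound is not sharp, as Breaker already wins for $b\geq(2-\frac1{14}+o(1))m$.

In \cite{DMS2} the same authors raise the problem of the critical bias ratio for general lattices, and point out how little is known about $\Z^d$ for $d\geq3$. Here the perimeter bound is $(2d-2)m$. Maker wins the $(m,m)$ game for $m<d$ \cite{DF2}, but for large $m$ the best earlier bound for her that we know of is $b\leq m/2$, obtained by playing in a plane.

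\smallskip

Our main result solves this problem in every dimension $d\geq3$. In contrast to the planar case, the perimeter bound is sharp, even up to an additive constant.

\begin{theorem}\label{t.main}
For every $d\geq3$ there is a constant $C_d$ such that, in the $(m,b)$ game on $\Z^d$, Maker wins if $b\leq(2d-2)m-C_d$ and Breaker wins if $b>(2d-2)m$. In particular, the critical bias ratio of $\Z^d$ is $2d-2$.
\end{theorem}

\noindent The constant cannot be dropped. It is shown in \cite{DMS2} that Breaker wins the $(1,2d-2)$ game, and about half of this bias turns out to be enough:

\begin{theorem}\label{t.one}
For every $d\geq2$, Breaker wins the $(1,d)$ game on $\Z^d$.
\end{theorem}

The new part of Theorem \ref{t.main} is Maker's win. Its proof resembles an argument from the Walker-Breaker games of Espig, Frieze, Krivelevich and Pegden \cite{EFKP}. Their Walker runs a depth first search. If it halts then Breaker owns the whole boundary of the explored set, and an isoperimetric inequality shows that he has not had time to claim so many edges. We compare time with boundary on two scales. Within one round, the comparison shows that Breaker must spend almost his entire move if he wants to seal off most of Maker's latest path. Over many rounds, it shows that his remaining edges are too few to halt a search of the game tree.

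The second step also uses two ideas from M\'ath\'e's solution \cite{M} of Conway's Angel problem (see also Kloster \cite{K}): following the obstacles attached to a fixed axis, and resuming play against a fixed strategy from an earlier position. As in \cite{M}, we show that a winning strategy exists without exhibiting one. Theorem \ref{t.one} is a short application of a matroid strategy of Bednarska and Pikhurko \cite{BP}, in the tradition of Lehman \cite{L}.

\subsection{Some notation}
All distances are in the $\ell_\infty$ norm, and $e_1,\ldots,e_d$ is the standard basis. Paths use lattice edges and do not repeat vertices. The \emph{cube} $Q(y,r)$ is the subgraph of $\Z^d$ induced by $\{x:\norm{x-y}\leq r\}$. For a set $F$ of edges, $F(y,r)$ is the number of edges of $F$ in $Q(y,r)$. When $d\geq3$ we write $\bar x=(x_1,x_2)$ and call $x_3$ the \emph{height} of $x$. We also use an auxiliary copy of $\Z^2$, whose points are called \emph{sites}.

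A \emph{position} is a finite sequence of complete rounds of play. Maker's \emph{cluster} is the component of the origin in the graph of her edges. A path is \emph{available} if it contains no Breaker edge.

\section{Proof of Theorem \ref{t.main}}
\subsection{Lower bound}
Fix $d\geq3$. Let $R$ and $L$ be powers of two, with $R$ sufficiently large in terms of $d$, and $L$ sufficiently large in terms of $d$ and $R$. A \emph{scale} is a power of two $r$ with $R\leq r\leq16L$. Put
\[
W=(20L+1)^d,\qquad C_d=(2d-2)(W+2R),\qquad \ell=2R\left\lfloor\frac{m-W}{2R}\right\rfloor .
\]
Suppose that $1\leq b\leq(2d-2)m-C_d$. Then
\begin{equation}\label{e.ell}
\ell+W\leq m\qquad\text{and}\qquad 1\leq b\leq(2d-2)\ell .
\end{equation}

We use the edge-isoperimetric inequality of Bollob\'as and Leader \cite{BL}: if $X\subseteq\{1,\ldots,k\}^d$ and $1\leq|X|\leq k^d/2$, then the number of edges of this grid between $X$ and its complement is at least
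\[
\min_{1\leq j\leq d}\ j\,|X|^{1-1/j}k^{d/j-1}\ \geq\ |X|^{1-1/d}\ \geq\ |X|^{2/3}.
\]
In a given position, call a cube of radius $r\geq R$ \emph{open} if it contains at most $12r^{5/4}$ Breaker edges. Delete these edges from an open cube, and let $X_1,X_2,\ldots$ be the components containing at most half of its vertices. Then $\sum|X_i|^{2/3}\leq24r^{5/4}$, and so $\sum|X_i|\leq(24r^{5/4})^{3/2}\leq120r^{15/8}$. As $R$ is large, there is exactly one other component. We call it the \emph{giant} of the cube. Thus
\begin{equation}\label{e.giant}
\text{the giant of an open cube of radius $r$ misses at most $120r^{15/8}$ of its vertices.}
\end{equation}

Maker will move up by about $10L$ in each round. For a site $z$ and an integer $h\geq0$, let
\[
c(z,h)=(Lz,\,10Lh+5L,\,0,\ldots,0)\in\Z^d,\qquad H(z,h)=Q(c(z,h),4L).
\]
A position with $h$ rounds \emph{reaches} $z$ if $H(z,h)$ is open and its giant is joined to the cluster by an available path in $Q(c(z,h),10L)$. A Breaker edge is \emph{high} in such a position if it has an endpoint of height greater than $10Lh+2L$. Note that an edge which is not high does not become high later.

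Let $D$ be a finite set of edges. A site $z$ is \emph{heavy} (for $D$) if more than $L^{6/5}$ edges of $D$ lie in its \emph{column} $\{x\in\Z^d:\norm{\bar x-Lz}\leq20L\}$. A site is \emph{admissible} if it lies on the \emph{axis} $\Z\times\{0\}$ or is within distance $1$ of a heavy site.

Finally, fix an enumeration of the edges of $\Z^d$. A move of Maker is \emph{standard} if she claims at most $m$ edges which all become part of the cluster, and completes the move with the first free edges in the enumeration. There are only finitely many standard moves in any position.

The argument rests on the following two claims. The first says that Breaker pays for high edges by letting Maker reach many sites.

\begin{claim}\label{c.round}
Let $\pi$ be a position that reaches $z_0$, and let $D$ be a finite set of edges containing all high Breaker edges of $\pi$. Let $z_0,z_1,\ldots$ be an infinite path of sites, none of them heavy. Then Maker has a standard move with the following property. For every reply of Breaker there is a finite non-empty set $I\subseteq\{1,2,\ldots\}$ such that the new position reaches $z_i$ for all $i\in I$, and at most $32dL|I|$ edges of the reply are high in the new position.
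\end{claim}

\begin{claim}\label{c.wall}
If no site of the line $\{u\}\times\Z$ is heavy, then there is an infinite path from $(u,0)$ whose sites are admissible and not heavy.
\end{claim}

We first deduce that Maker wins. Fix a strategy $\sigma$ for Breaker. We search through the positions consistent with $\sigma$, maintaining a finite set $A$ of sites, such a position $\pi_z$ for each $z\in A$, and a finite set $D$ of edges, so that:
\begin{enumerate}[(a)]
\item $\pi_z$ reaches $z$, and all high Breaker edges of $\pi_z$ belong to $D$;
\item $|D|\leq32dL|A|$;
\item every site of $A$ is admissible.
\end{enumerate}
The positions $\pi_z$ may belong to different plays, and $D$ collects edges from all of them. Initially $A=\{(0,0)\}$, $D=\emptyset$, and $\pi_{(0,0)}$ is the position with no rounds.

Suppose that (a)--(c) hold and that there are $k$ heavy sites. An edge lies in at most $41^2$ columns, so by (b) and the choice of $L$,
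\[
k\leq\frac{41^2\,|D|}{L^{6/5}}\leq\frac{41^2\cdot32d}{L^{1/5}}\,|A|<\frac{|A|}{10}.
\]
By (c), at most $9k$ sites of $A$ are off the axis, and so more than $k$ are on it. Hence there is a site $(u,0)\in A$ such that $\{u\}\times\Z$ contains no heavy site. Take the path given by Claim \ref{c.wall}. Let $z_0$ be its last site in $A$, and let $z_1,z_2,\ldots$ be the sites that follow.

Apply Claim \ref{c.round} to $\pi_{z_0}$, and let Breaker reply according to $\sigma$. We add the sites $z_i$, $i\in I$, to $A$ and assign the new position to each of them. We add the high edges of the reply to $D$. Then (a) still holds. So does (b), because $|A|$ has increased by $|I|$, and so does (c), because heavy sites remain heavy.

Thus the search never halts, and $|A|$ tends to infinity. A position reaches only finitely many sites, so the search produces infinitely many positions. Each of them, except the first, arises from an earlier one by a standard move and the reply prescribed by $\sigma$. By K\"onig's lemma there is an infinite play consistent with $\sigma$ in which every position reaches some site. After $h$ rounds of this play the cluster has a vertex of height at least $10Lh-5L$. The cluster is therefore not confined to any finite set, and Breaker does not win this play.

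It follows that Breaker has no winning strategy. By the theorem of Gale and Stewart \cite{GS}, a game of perfect information in which every win of one player is decided after finitely many moves is determined. So Maker has a winning strategy.

We now prove the two claims, starting with the second.

\subsubsection{Following the heavy sites}
For a finite connected set $X\subseteq\Z^2$, let $\partial X$ be the set of sites outside $X$ which have a lattice neighbor in $X$ and from which there is an infinite path avoiding $X$. We use the standard fact that any two sites of $\partial X$ are joined within $\partial X$ by steps of $\ell_\infty$-length $1$; see \cite{DP,T}.

\begin{proof}[Proof of Claim \ref{c.wall}]
Let $X$ be the component of $(u,0)$ in the subgraph of $\Z^2$ induced by the sites that are admissible and not heavy. It is enough to show that $X$ is infinite, so suppose that it is finite. Each site of $\partial X$ is heavy or is not admissible, and sites of these two kinds are at distance at least $2$ from each other. So either all sites of $\partial X$ are heavy or none are.

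The site just to the right of the rightmost site of $X$ on the axis belongs to $\partial X$. It is admissible, and hence heavy. The site just above the highest site of $X$ on $\{u\}\times\Z$ also belongs to $\partial X$, and it is not heavy. This is a contradiction.
\end{proof}

\subsubsection{Maker's move}
We begin the proof of Claim \ref{c.round} with a way to find available paths.

\begin{lemma}\label{l.chain}
Suppose that in some position $H(z,h)$ is open, $\norm{y-c(z,h)}\leq6L$, the cube $Q(y,r)$ is open for every scale $r\leq4L$, and $y$ is in the giant of $Q(y,R)$. Then $y$ is joined to the giant of $H(z,h)$ by an available path in $Q(c(z,h),10L)$.
\end{lemma}
\begin{proof}
The cubes $Q(y,R),Q(y,2R),Q(y,4R),\ldots,Q(y,4L),H(z,h)$ all lie in $Q(c(z,h),10L)$. If two consecutive cubes in this list have larger radius $r$, then they share at least $(r/2)^d>240r^{15/8}$ vertices. By \eqref{e.giant}, their giants intersect.
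\end{proof}

Let $\pi,D$ and $z_0,z_1,\ldots$ be as in Claim \ref{c.round}. Suppose that $\pi$ has $h$ rounds, and put $a=10L(h+1)$. Let $N=(2R\Z)^3\times\{0\}^{d-3}$. A \emph{link} is a straight path of length $2R$ with both ends in $N$. Define
\begin{align*}
V_i&=\{x\in N:\ \norm{\bar x-Lz_i}\leq L,\ |x_3-a|\leq L\},\\
U_i&=\{x\in\Z^3\times\{0\}^{d-3}:\ \norm{\bar x-Lz_i}\leq2L,\ |x_3-a|\leq L\}.
\end{align*}
For $x\in V_{i-1}$ and $x'\in V_i$, let $P(x,x')$ be the path from $x$ to $x'$ made of three straight segments, possibly trivial, which adjust the first, second and third coordinates in this order. It consists of whole links, lies in $U_i$, and has length at most $7L$.

A vertex $y$ is \emph{clean} if $D(y,R)=0$ and $D(y,r)\leq r^{5/4}$ for every scale $r$. A path is clean if all its vertices are.

\begin{lemma}\label{l.clean}
There are vertices $p_i\in V_i$, $i\geq0$, such that $P_i=P(p_{i-1},p_i)$ is clean for every $i\geq1$.
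\end{lemma}
\begin{proof}
Fix $i\geq1$ and put $\theta=L^{6/5}$. For $y\in U_i$ and any scale $r$, the cube $Q(y,r)$ lies in the column of $z_i$, which contains at most $\theta$ edges of $D$. So the vertices $y\in U_i$ with $D(y,R)>0$ are covered by at most $\theta$ cubes of radius $R$.

Now fix a scale $r$ and consider the vertices $y\in U_i$ with $D(y,r)>r^{5/4}$. There are none unless $r\leq\theta^{4/5}$. A maximal disjoint family of the corresponding cubes $Q(y,r)$ has at most $\theta r^{-5/4}$ members, and after doubling their radii they cover all these vertices.

A cube of radius $\rho$ meets at most $(2\rho+1)^2$ lines of $\Z^3\times\{0\}^{d-3}$ in a given coordinate direction. So the number of such lines containing a vertex of $U_i$ that is not clean is at most
\[
\theta(2R+1)^2+\sum_{\text{scales }r\leq\theta^{4/5}}\theta r^{-5/4}(4r+1)^2=O(R^2\theta+\theta^{8/5})=O_R(L^{48/25}).
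\]
Choose $x\in V_{i-1}$ and $x'\in V_i$ independently and uniformly. The lines carrying the three segments of $P(x,x')$ are determined by $(x_2,x_3)$, $(x_1',x_3)$ and $(x_1',x_2')$, and each of these pairs is uniform on more than $(L/R)^2$ values. Hence $P(x,x')$ fails to be clean with probability $O_R(L^{-2/25})$, which is less than $1/4$.

Call $x$ \emph{good in $V_{i-1}$} if $P(x,x')$ is clean for more than half of the vertices $x'\in V_i$. We have shown that, for every $i\geq1$, more than half of the vertices of $V_{i-1}$ are good in $V_{i-1}$. Let $p_0$ be good in $V_0$. Given $p_{i-1}$ good in $V_{i-1}$, we can choose $p_i$ good in $V_i$ with $P(p_{i-1},p_i)$ clean.
\end{proof}

The union of the $P_i$ is an infinite connected graph made of links, so it contains an infinite path starting at $p_0$. Let $T$ be the initial part of this path of length $\ell$. Distinct links meet only at their ends and $2R$ divides $\ell$, so $T$ consists of whole links.

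If $r$ is a scale, then a cube of radius $2r\leq32L$ meets at most $69^2$ of the boxes $U_i$, because the sites $z_i$ are distinct. Each $P_i$ has at most $3(4r+1)\leq15r$ vertices in such a cube. Therefore
\begin{equation}\label{e.thin}
\text{for every scale $r$, a cube of radius $2r$ contains at most $10^5r$ vertices of $T$.}
\end{equation}
Moreover, all vertices of the cubes $Q(y,4L)$, $y\in T$, and of the cubes $H(z,h+1)$ have height at least $a-5L>10Lh+2L$. Hence
\begin{equation}\label{e.old}
\text{every Breaker edge of $\pi$ in a cube $Q(y,4L)$, $y\in T$, or $H(z,h+1)$ belongs to $D$.}
\end{equation}

The vertex $p_0$ is clean and $\norm{p_0-c(z_0,h)}\leq6L$. By \eqref{e.old}, Lemma \ref{l.chain} applies to $p_0$ and $H(z_0,h)$ in the position $\pi$. Since $\pi$ reaches $z_0$, we obtain an available path in $Q(c(z_0,h),10L)$ from the cluster to $p_0$. It has fewer than $W$ edges. The path $T$ is clean, so by \eqref{e.old} it is available too.

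Maker claims all free edges of these two paths, as \eqref{e.ell} allows, and completes this to a standard move. Now $T$ is part of the cluster.

\subsubsection{Breaker's reply}
Let $F$ be the set of $b$ edges that Breaker claims next. From here on, open cubes and giants refer to the new position.

A vertex $y\in T$ is \emph{crowded} if $F(y,r)>r^{5/4}$ for some scale $r$. Suppose that $y$ is not crowded. As $y$ is clean, \eqref{e.old} shows that $Q(y,r)$ is open for every scale $r\leq4L$. We call $y$ \emph{live} if it is in the giant of $Q(y,R)$, and \emph{dead} otherwise. Let
\[
I=\{i\geq1:\ P_i\text{ contains a live vertex}\}.
\]
This set is finite, and there are at most $(7L+1)|I|\leq8L|I|$ live vertices.

Let $y\in P_i$ be live. Then $\norm{y-c(z_i,h+1)}\leq6L$, so $H(z_i,h+1)\subseteq Q(y,16L)$. By \eqref{e.old}, the number of Breaker edges in $H(z_i,h+1)$ is at most
\[
D(y,16L)+F(y,16L)\leq2(16L)^{5/4}\leq12(4L)^{5/4}.
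\]
So this cube is open, and Lemma \ref{l.chain} applies to $y$. Since $y$ is in the cluster,
\begin{equation}\label{e.reach}
\text{the new position reaches $z_i$ for every $i\in I$.}
\end{equation}

We now compare $F$ with the boundary of $T$. For each $y\in T$ and each $v\in\{\pm e_1,\ldots,\pm e_d\}$ such that $\{y,y+v\}$ is not an edge of $T$, call the path $y,y+v,\ldots,y+Rv$ a \emph{ray} from $y$. By \eqref{e.ell}, the number of rays is
\begin{equation}\label{e.rays}
2d(\ell+1)-2\ell=(2d-2)\ell+2d\geq b+2d.
\end{equation}

If the $j$th coordinate of a vertex of $T$ is not divisible by $2R$, then this vertex is interior to a link of $T$ parallel to $e_j$. This has two consequences.
\begin{enumerate}[(i)]
\item A ray parallel to $e_j$ starts at a vertex whose $j$th coordinate is divisible by $2R$. If the ray contains an edge $f$, then it starts at the point of this kind on the line of $f$ which is nearest to the midpoint of $f$. In particular, the rays are edge-disjoint.
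\item On the ray from $y$ in direction $v$, none of $y+v,\ldots,y+Rv$ is in $T$. Indeed, such a vertex would be interior to a link of $T$ containing the edge $\{y,y+v\}$.
\end{enumerate}

The next lemma says that, with no loss at all, each ray from a dead vertex costs Breaker one edge.

\begin{lemma}\label{l.dead}
Let $Y$ be a set of dead vertices, and let $F_Y$ be the set of edges of $F$ which lie in $Q(y,R)$ for some $y\in Y$. Then there are at most $|F_Y|$ rays from vertices of $Y$.
\end{lemma}
\begin{proof}
Each of these rays will distribute a charge of $1$ over $F_Y$, in such a way that no edge receives more than $1$ in total. A ray containing an edge of $F$ gives its whole charge to one such edge.

Consider a ray from $y\in Y$, in direction $v=\pm e_j$, that contains no edge of $F$. At most one coordinate of $y$ is not divisible by $2R$. Since $d\geq3$, we can choose $k\neq j$ with $y_k$ divisible by $2R$. Put $s=\lfloor R/(4d)\rfloor$. The \emph{teeth} of the ray are the straight paths from $y+tv$ to $y+tv+se_k$, for $1\leq t\leq R$. They are disjoint and lie in $Q(y,R)$. By (i), a ray containing an edge of the $t$th tooth would start at $y+tv$, and (ii) rules this out. So no edge of a tooth lies on any ray.

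As $y$ is clean, all Breaker edges in $Q(y,R)$ belong to $F$. If at least $R/2$ teeth avoided $F$, then $y$ would be joined by available paths in $Q(y,R)$ to at least $Rs/2>120R^{15/8}$ vertices. By \eqref{e.giant}, $y$ would be live. Hence more than $R/2$ teeth contain an edge of $F$. The ray picks one such edge from each of them and divides its charge equally among these edges, giving at most $2/R$ to each.

An edge lying on a ray can be charged only by that ray. For any other edge $f$, there are at most $s$ possible starting vertices for a tooth containing $f$, and by (i) each of them lies on at most $2d$ rays. So $f$ receives at most $2ds\cdot2/R\leq1$.
\end{proof}

\begin{proof}[Proof of Claim \ref{c.round}]
In view of \eqref{e.reach}, we have to show that $I\neq\emptyset$ and to bound the number of high edges in $F$.

For each crowded vertex $y$ fix a scale $r(y)$ with $F(y,r(y))>r(y)^{5/4}$. Go through the cubes $Q(y,r(y))$ in order of non-increasing radius, keeping a cube if it is disjoint from all cubes kept so far. Let $S$ be the set of centers of the kept cubes, and let $F'$ be the set of edges of $F$ in these cubes. Let $Z$ be the set of vertices of $T$ which lie in $Q(y,2r(y))$ for some $y\in S$. Every crowded vertex belongs to $Z$. By \eqref{e.thin} and the choice of $R$, the number of rays from $Z$ is at most
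\[
\sum_{y\in S}2d\cdot10^5\,r(y)\leq\frac12\sum_{y\in S}r(y)^{5/4}\leq\frac12|F'|.
\]

Let $Y$ be the set of dead vertices outside $Z$. For $y\in Y$ the cube $Q(y,R)$ is disjoint from all the kept cubes, since their radii are at least $R$. So $F'\subseteq F\setminus F_Y$. Every vertex of $T$ outside $Y\cup Z$ is live. Counting the rays from $Y$, from $Z$ and from the live vertices, we get from \eqref{e.rays} and Lemma \ref{l.dead} that
\[
b+2d\leq|F_Y|+\tfrac12|F\setminus F_Y|+16dL|I|.
\]
Since $|F|=b$, this says that
\[
\tfrac12|F\setminus F_Y|+2d\leq16dL|I|.
\]
Thus $I\neq\emptyset$ and $|F\setminus F_Y|\leq32dL|I|$. Finally, the endpoints of the edges of $F_Y$ have height at most $a+L+R\leq10L(h+1)+2L$, so none of these edges is high in the new position.
\end{proof}

\subsection{Upper bound}
This is the perimeter count of \cite{DF1,DF2}, which we include for completeness. Let $b\geq(2d-2)m+1$. Whenever he can, Breaker claims a free edge with an endpoint in the cluster. If no such edge remains after one of his moves, then he has won.

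Suppose that he has not won after $t$ rounds. Then all $bt$ of his edges have an endpoint in the cluster. The cluster has $n\leq mt+1$ vertices and at least $n-1$ Maker edges, so
\[
bt\leq2dn-2(n-1)\leq(2d-2)mt+2d.
\]
Hence $t\leq2d$, and Breaker wins within $2d+1$ rounds. Theorem \ref{t.main} follows.

\section{Proof of Theorem \ref{t.one}}
Let $Q=Q(0,2d)$. Form a finite multigraph $G$ from the edges of $\Z^d$ with an endpoint in $Q$, by identifying the origin and all vertices outside $Q$ into one vertex $\omega$. It has no loops. If the cluster ever leaves $Q$, then Maker owns a cycle of $G$.

We partition the edges of $G$ into $d+1$ forests. Let $E_0$ consist of the edges $\{x,x+e_j\}$ of $G$, $1\leq j\leq d$, for which
\[
x_1+\cdots+x_d\equiv2j\pmod{2d}.
\]
These edges form a matching in $\Z^d$. So in $G$ every vertex other than $\omega$ meets at most one of them, and $E_0$ is a forest. For $1\leq j\leq d$, let $E_j$ consist of the remaining edges of $G$ parallel to $e_j$. In $\Z^d$ they form vertex-disjoint straight paths of length at most $2d-1$. Each of these paths has at most one vertex that is identified with $\omega$, so $E_j$ is also a forest.

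Breaker now plays as in \cite{BP}. Let $M$ and $B$ be the sets of edges of $G$ owned by Maker and Breaker. He ensures that after each of his moves,
\begin{equation}\label{e.forest}
M\cup(E_j\setminus B)\text{ is a forest in $G$ for every }0\leq j\leq d.
\end{equation}
This holds at the start. Suppose that Maker claims an edge of $E_i$. The forest with $j=i$ does not change, so $M$ is still a forest. For each of the $d$ indices $j\neq i$, the new edge creates at most one cycle in $M\cup(E_j\setminus B)$. Such a cycle is not contained in $M$, so it has a free edge, and Breaker claims it. This restores \eqref{e.forest}. He spends the rest of his move, or all of it if Maker played outside $G$, on other free edges of $G$ for as long as there are any.

After finitely many rounds all edges of $G$ are claimed. Since $M$ is a forest, the cluster lies in $Q$, and so every edge leaving the cluster belongs to Breaker. This proves Theorem \ref{t.one}.

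\section{Further Questions}
We leave several problems open.
\begin{itemize}
\item Does $\Z^2$ have a critical bias ratio \cite{DF2}? Our argument uses the third dimension throughout, and by \cite{DMS1} the statement of Theorem \ref{t.main} is false for $d=2$.
\item Let $b_d(m)$ be the largest $b$ for which Maker wins the $(m,b)$ game on $\Z^d$. For $d\geq3$ the difference $(2d-2)m-b_d(m)$ is bounded in $m$. Is it eventually constant?
\item Who wins the $(1,d-1)$ game for $d\geq3$ \cite{DMS2}? By Theorem \ref{t.one}, a win for Maker would give $b_d(1)=d-1$.
\item What is the critical bias ratio if Maker must move along a walk, as in \cite{EFKP}, taking $m$ steps in each round?
\end{itemize}

\end{document}
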